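\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Bij}{Bij}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pos}{pos}
\setlist[enumerate]{label=\textup{(\alph*)}}

\begin{document}

\title[Null designs and Young polytopes]{Null designs in symmetric groups and the neighbourliness of Young polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Young polytope of a partition $\lambda$ of $n$ is the convex hull of the matrices by which $S_n$ permutes the ordered set partitions of shape $\lambda$. In 1993, Onn showed that, for suitable partitions with $k$ parts, its degree of neighbourliness lies between $\lfloor k^2/2\rfloor$ and $\frac12(k+1)!-1$. We determine this degree for every partition. It equals Onn's upper bound whenever all parts have size at least $\log_2(k+1)$, and if the parts are twice as large, we also classify the smallest non-faces. These results follow from a sharp bound on the number of positive values of a null design in $S_n$. In particular, we find the size of the smallest null design for $t$-transitivity for all $n$ and $t$. We also obtain an analogue for the hyperoctahedral group and give an application to rankings.
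\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The difference of two designs with the same parameters is a function whose relevant sums all vanish. Such functions are called \emph{null designs}, and a basic question about them is how small their support can be. For subsets of $[n]=\{1,\dots,n\}$, the answer was given by Frankl and Pach.

\begin{theorem}[{\cite{FraPac}}]\label{thm:FP}
Let $f$ be a non-zero real function on the subsets of $[n]$ such that $\sum_{A\supseteq T}f(A)=0$ for every $T\subseteq[n]$ with $|T|\le t$. Then the support of $f$ has at least $2^{t+1}$ elements.
\end{theorem}

For subspaces of a finite vector space, the corresponding problem was solved by Krotov \cite{Kro}. We consider it for permutations, where the natural designs are the $\lambda$-transitive sets of Martin and Sagan \cite{MarSag}.

Let $\lambda=(\lambda_1,\dots,\lambda_k)$ be a partition of $n$. An ordered set partition $(P_1,\dots,P_k)$ of $[n]$ has \emph{shape} $\lambda$ if $|P_i|=\lambda_i$ for each $i$. A non-empty subset of $S_n$ is \emph{$\lambda$-transitive} if the number of its elements that map $P$ to $Q$ is the same for all ordered set partitions $P$ and $Q$ of shape $\lambda$. The choices $\lambda=(n-t,1^t)$ and $\lambda=(n-t,t)$ give $t$-transitivity and $t$-homogeneity. Accordingly, we call $f:S_n\to\R$ a \emph{null $\lambda$-design} if
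\[
\sum_{\pi\in S_n:\ \pi P=Q}f(\pi)=0
\]
for all $P$ and $Q$ of shape $\lambda$.

In this paper, we determine the least number of positive values of a non-zero null $\lambda$-design for every $\lambda$. This is a finer invariant than the size of the support, and it is the one that governs the following geometric problem.

\subsection{Young polytopes}

Let $M_\lambda(\pi)$ be the permutation matrix of $\pi\in S_n$ acting on the ordered set partitions of shape $\lambda$. The \emph{Young polytope} $P(\lambda)$ is the convex hull of these matrices. For example, $P((n-1,1))$ is the Birkhoff polytope of doubly stochastic matrices, and linear optimisation over $P((n-2,1,1))$ is the quadratic assignment problem. Onn \cite{Onn} studied Young polytopes as a common framework for such optimisation problems. For permutation polytopes in general, see \cite{BHNP}.

The polytope $P((n))$ is a point and $P((1^n))$ is a simplex, so we exclude these two partitions. A polytope is \emph{$m$-neighbourly} if every set of at most $m$ vertices is the vertex set of a face. Let $m(\lambda)$ be the largest $m$ for which $P(\lambda)$ is $m$-neighbourly. Under some restrictions on a partition $\lambda$ with $k$ parts, Onn \cite{Onn} proved that
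\begin{equation}\label{eqn:onn}
\lfloor k^2/2\rfloor\le m(\lambda)<\tfrac12(k+1)!.
\end{equation}
These bounds leave open whether $m(\lambda)$ grows polynomially or factorially in $k$.

Our main result gives the exact value. We write $\unlhd$ for the dominance order and $\mu'$ for the conjugate of a partition $\mu$, and we put
\begin{equation}\label{eqn:def_s}
s(\lambda)=\min\big\{\mu'_1!\,\mu'_2!\cdots\ :\ \text{$\mu$ is a partition of $n$ that does not dominate $\lambda$}\big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\lambda$ be a partition of $n$ other than $(n)$ and $(1^n)$. Every non-zero null $\lambda$-design is positive on at least $s(\lambda)/2$ permutations and negative on at least $s(\lambda)/2$ permutations. Both bounds are attained by a null $\lambda$-design with values in $\{0,1,-1\}$. Moreover,
\[
m(\lambda)=\tfrac12 s(\lambda)-1.
\]
\end{theorem}

The minimum in \eqref{eqn:def_s} is easy to evaluate, see Proposition~\ref{pro:formula}. If $\lambda$ has no very small parts, then the upper bound in \eqref{eqn:onn} turns out to be exact.

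\begin{theorem}\label{thm:onn}
Let $\lambda$ be a partition of $n$ with exactly $k\ge2$ parts.
\begin{enumerate}
\item If $\lambda_k\ge\log_2(k+1)$, then $m(\lambda)=\frac12(k+1)!-1$.
\item If $\lambda_k\ge2\log_2(k+1)$, then a set of $\frac12(k+1)!$ permutations fails to be the vertex set of a face of $P(\lambda)$ if and only if it is a coset $\pi\Alt(Z)$, where $Z\subseteq[n]$ has size $k+1$.
\end{enumerate}
\end{theorem}

Two earlier results are closely related to ours. Liebler and Zimmermann \cite{LieZim} computed the minimum weights of a family of submodules of the Young permutation modules. For the Specht module $S^\mu$, this weight is $\mu'_1!\,\mu'_2!\cdots$. Draisma, Kahle and Wiersig \cite{DKW} proved that a non-zero polynomial vanishing on all matrices of rank at most $k$ has at least $(k+1)!$ terms, and that minors are essentially the only extremal examples. Applied to $\sum_\pi f(\pi)\prod_i x_{i,\pi(i)}$, this gives the smallest support of a null $\lambda$-design when the parts of $\lambda$ differ by at most one. Both results concern the whole support. They do not bound $m(\lambda)$ from below, since a null design with a large support might have few positive values.

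The paper is structured as follows. Section~\ref{sec:null} relates null designs to the irreducible representations of $S_n$ and to the faces of $P(\lambda)$. In Section~\ref{sec:colourings}, we show that a function with few positive values is detected by a colouring of small weight. We deduce Theorems~\ref{thm:main} and~\ref{thm:onn} in Section~\ref{sec:smallest} and treat the hyperoctahedral group in Section~\ref{sec:B}. Section~\ref{sec:applications} contains applications to transitive sets and rankings, and it is followed by some open problems.

\section{Null designs and representations}\label{sec:null}

This section sets up the notation and records three standard facts. Throughout, $\N=\{1,2,\dots\}$ and all functions are real-valued. For a function $f$, we write $\pos(f)$ for the set on which $f$ is positive and put $p(f)=|\pos(f)|$.

\subsection{Partitions}

A \emph{composition} of $n$ is a sequence $\nu=(\nu_1,\nu_2,\dots)$ of non-negative integers with sum $|\nu|=n$. Sorting its entries gives a partition $\nu^+$. We define the \emph{tails} and the \emph{weight} of $\nu$ by
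\[
r_j(\nu)=\sum_{i>j}\nu_i\quad(j\ge0)\qquad\text{and}\qquad w(\nu)=\prod_{i\ge1}i^{\nu_i}.
\]
For compositions $\mu$ and $\nu$ of $n$, we say that $\mu$ \emph{dominates} $\nu$, and write $\nu\unlhd\mu$, if $r_j(\mu)\le r_j(\nu)$ for all $j$. We always have $\nu\unlhd\nu^+$.

\begin{lemma}\label{lem:weight}
Let $\mu$ and $\nu$ be compositions of $n$.
\begin{enumerate}
\item If $\nu\unlhd\mu$, then $w(\mu)\le w(\nu)$.
\item If $\mu$ is a partition, then $w(\mu)=\mu'_1!\,\mu'_2!\cdots$. In particular, a partition with more than $k$ parts has weight at least $(k+1)!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $w(\nu)=\prod_{j\ge1}(1+1/j)^{r_j(\nu)}$. For (b), write $i$ in each box of row $i$ of the Young diagram of $\mu$ and multiply the entries column by column.
\end{proof}

\subsection{Colourings}

For the purpose of induction, we work with the set $\Bij(X,Y)$ of bijections between two finite sets of the same size. A \emph{colouring} of $X$ is a map $a:X\to\N$. Its \emph{type} is the composition $(|a^{-1}(1)|,|a^{-1}(2)|,\dots)$, and its \emph{weight} is the weight of its type, so
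\[
w(a)=\prod_{x\in X}a(x).
\]
For a function $f$ on $\Bij(X,Y)$ and colourings $a$ of $X$ and $b$ of $Y$, we put
\[
f[a,b]=\sum_{\pi:\ b\circ\pi=a}f(\pi).
\]
This sum is zero unless $a$ and $b$ have the same type, and it is unchanged if the colours are renumbered in the same way in $a$ and $b$.

Now let $X=Y=[n]$. The colourings of type $\lambda$ are the ordered set partitions of shape~$\lambda$. Let $M^\nu$ be the permutation module of $S_n$ on the colourings of type $\nu$, and identify $f$ with the element $\sum_\pi f(\pi)\pi$ of the group algebra. Then the numbers $f[a,b]$ with $a$ and $b$ of type $\nu$ are the matrix entries of $f$ on $M^\nu$. Thus $f$ is a null $\lambda$-design if and only if it annihilates $M^\lambda$. Summing over $b$ shows that the values of a null design add up to zero.

By Young's rule and the positivity criterion for Kostka numbers, the Specht module $S^\mu$ is a constituent of $M^\nu$ if and only if $\nu^+\unlhd\mu$ (see \cite{JamKer}). This gives the following lemma, which is the counterpart for null designs of the description of $\lambda$-transitive sets in \cite{MarSag}.

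\begin{lemma}\label{lem:young}
Let $f$ be a function on $S_n$ and let $\nu$ be a composition of $n$. Then $f[a,b]=0$ for all colourings $a$ and $b$ of type $\nu$ if and only if $f$ annihilates $S^\mu$ for every partition $\mu$ with $\nu^+\unlhd\mu$. In particular, a null $\lambda$-design is a null $\mu$-design whenever $\lambda\unlhd\mu$.
\end{lemma}

\subsection{Faces}

Let $\lambda\ne(n)$. The matrices $M_\lambda(\pi)$ are distinct and have entries in $\{0,1\}$, so we may identify the vertices of $P(\lambda)$ with the elements of $S_n$. The null $\lambda$-designs are then the affine dependencies among the vertices, and we have the usual criterion for faces.

\begin{lemma}\label{lem:faces}
Let $\lambda\ne(n)$ be a partition of $n$.
\begin{enumerate}
\item If a non-empty set $S\subseteq S_n$ is not the vertex set of a face of $P(\lambda)$, then there is a non-zero null $\lambda$-design $f$ with $\pos(f)\subseteq S$.
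\item If $f$ is a non-zero null $\lambda$-design, then $\pos(f)$ is not the vertex set of a face of $P(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $F$ be the smallest face containing the barycentre $z$ of $S$. Since $z$ lies in the relative interior of $F$, we have $z=\sum_\pi g(\pi)M_\lambda(\pi)$ for a probability distribution $g$ whose support is the vertex set of $F$. This support differs from $S$. Hence the uniform distribution on $S$ minus $g$ has the required properties.

For (b), scale $f$ so that its positive values sum to $1$. Then its negative values sum to $-1$, and
\[
\sum_{f(\pi)>0}f(\pi)M_\lambda(\pi)=\sum_{f(\pi)<0}|f(\pi)|\,M_\lambda(\pi).
\]
A face containing $\pos(f)$ contains this point, and therefore it contains every $\pi$ with $f(\pi)<0$.
\end{proof}

\section{Colourings of small weight}\label{sec:colourings}

Given a function $f$, we now look for colourings $a$ and $b$ of small weight with $f[a,b]\ne0$. We prescribe the images of the points one at a time, each time choosing an image that occurs least often in $\pos(f)$. A point with $d$ possible images then divides the number of positive values by at least $d$. Afterwards, we colour the points greedily in reverse order, and this point needs one of the first $d$ colours. Splitting a function according to the image of one point corresponds to the expansion along one row that is used in \cite{DKW}.

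\subsection{The extension rule}

Let $f$ be a function on $\Bij(X,Y)$. For $x\in X$ and $y\in Y$, let $f_{xy}$ be the restriction of $f$ to the bijections that map $x$ to $y$, regarded as a function on $\Bij(X\setminus\{x\},Y\setminus\{y\})$. We write
\[
N_f(x)=\{y\in Y: f_{xy}\ne0\}
\]
for the set of images of $x$ under the support of $f$. For every $x\in X$, we have
\begin{equation}\label{eqn:split}
p(f)=\sum_{y\in N_f(x)}p(f_{xy}).
\end{equation}

\begin{lemma}[Extension rule]\label{lem:extension}
Let $a'$ and $b'$ be colourings of $X\setminus\{x\}$ and $Y\setminus\{y\}$, and let $c\in\N$ be a colour that $b'$ does not use on $N_f(x)\setminus\{y\}$. Extend $a'$ and $b'$ to colourings $a$ and $b$ by $a(x)=b(y)=c$. Then $w(a)=c\,w(a')$ and
\[
f[a,b]=f_{xy}[a',b'].
\]
\end{lemma}

\begin{proof}
Suppose that $f(\pi)\ne0$ and $b\circ\pi=a$. Then $\pi(x)$ is an element of $N_f(x)$ of colour $c$, so $\pi(x)=y$. A bijection with $\pi(x)=y$ satisfies $b\circ\pi=a$ precisely when its restriction $\pi'$ satisfies $b'\circ\pi'=a'$. Hence the two sums have the same non-zero terms.
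\end{proof}

\begin{theorem}\label{thm:colouring}
Let $f$ be a function on $\Bij(X,Y)$ with $p(f)\ge1$. Then there are colourings $a$ and $b$ such that $f[a,b]\ne0$ and $w(a)\le2p(f)$.
\end{theorem}

\begin{proof}
We use induction on $|X|$. If $X$ is empty, then there is only one bijection and the empty colourings, which have weight $1$, will do. Otherwise, fix $x\in X$ and put $d=|N_f(x)|$.

Suppose first that the values of $f_{xy}$ have a non-zero sum for some $y$. Let $a'$ and $b'$ be constant with value $1$ and apply Lemma~\ref{lem:extension} with $c=2$. This gives $f[a,b]\ne0$ and $w(a)=2\le2p(f)$.

Now suppose that the values of every $f_{xy}$ sum to zero. Then $p(f_{xy})\ge1$ for all $y\in N_f(x)$, and by \eqref{eqn:split} we can choose $y\in N_f(x)$ with $p(f_{xy})\le p(f)/d$. By induction, there are colourings $a'$ and $b'$ with
\[
f_{xy}[a',b']\ne0\quad\text{and}\quad w(a')\le2p(f)/d.
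\]
The set $N_f(x)\setminus\{y\}$ has $d-1$ elements, so some colour $c\le d$ is not used on it. Lemma~\ref{lem:extension} gives $f[a,b]\ne0$ and $w(a)\le d\,w(a')\le2p(f)$.
\end{proof}

\subsection{An uncertainty principle}

In terms of representations, Theorem~\ref{thm:colouring} says that a function with few positive values cannot annihilate all Specht modules of small weight.

\begin{theorem}\label{thm:uncertainty}
Let $f$ be a function on $S_n$ with $p(f)\ge1$. Then there is a partition $\mu$ of $n$ such that $f$ does not annihilate $S^\mu$ and
\[
\mu'_1!\,\mu'_2!\cdots\le2p(f).
\]
\end{theorem}

\begin{proof}
Let $\nu$ be the type of the colourings from Theorem~\ref{thm:colouring}. By Lemma~\ref{lem:young}, there is a partition $\mu$ with $\nu\unlhd\nu^+\unlhd\mu$ such that $f$ does not annihilate $S^\mu$. Lemma~\ref{lem:weight} gives $\mu'_1!\,\mu'_2!\cdots=w(\mu)\le w(\nu)\le2p(f)$.
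\end{proof}

\section{Smallest null designs}\label{sec:smallest}

We now show that the bound of Theorem~\ref{thm:uncertainty} is attained, evaluate it, and study the case of equality.

\subsection{The exact bound}

The extremal null designs are the classical column antisymmetrisers.

\begin{lemma}\label{lem:construction}
Let $\lambda$ and $\mu$ be partitions of $n$ such that $\mu$ does not dominate $\lambda$. Let $K$ be a Young subgroup of $S_n$ with orbits of sizes $\mu'_1,\mu'_2,\dots$. Then the function $f$ that equals $\sgn$ on $K$ and is zero elsewhere is a null $\lambda$-design. It takes each of the values $1$ and $-1$ exactly $w(\mu)/2$ times.
\end{lemma}

\begin{proof}
Let $a$ be a colouring of type $\lambda$. If $a$ were injective on every orbit of $K$, then counting the points of colour greater than $j$ would give
\[
r_j(\lambda)\ge\sum_i\max(\mu'_i-j,0)=r_j(\mu)
\]
for all $j$, contrary to our assumption. Hence the stabiliser of $a$ in $K$ contains a transposition. For every colouring $b$, the set $\{\pi\in K:b\circ\pi=a\}$ is empty or a coset of this stabiliser, so $f[a,b]=0$. Finally, $K$ has order $w(\mu)$ and half of its elements are even.
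\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be a non-zero null $\lambda$-design. Its values sum to zero, so $p(f)\ge1$. By Lemma~\ref{lem:young}, the partition $\mu$ from Theorem~\ref{thm:uncertainty} does not dominate $\lambda$. Hence $s(\lambda)\le2p(f)$, and the same holds for $-f$. Lemma~\ref{lem:construction}, applied to a partition attaining the minimum in \eqref{eqn:def_s}, shows that both bounds are sharp.

By Lemma~\ref{lem:faces}(a), every set of fewer than $s(\lambda)/2$ permutations is the vertex set of a face. By Lemma~\ref{lem:faces}(b), some set of $s(\lambda)/2$ permutations is not.
\end{proof}

\subsection{Evaluating the bound}

For positive integers $N$ and $h$, write $N=qh+r$ with $0\le r<h$ and put
\[
\beta(N,h)=(q!)^h(q+1)^r.
\]
This is the least value of $n_1!\cdots n_h!$ over all non-negative integers with sum at least $N$, and it is attained when they have sum $N$ and are as equal as possible.

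\begin{proposition}\label{pro:formula}
For every partition $\lambda\ne(1^n)$ of $n$, we have
\[
s(\lambda)=\min\big\{\beta(jh+r_j(\lambda)+1,\,h)\ :\ j,h\in\N,\ jh+r_j(\lambda)<n\big\}.
\]
\end{proposition}

\begin{proof}
If $\mu$ does not dominate $\lambda$, then $r_j(\mu)>r_j(\lambda)$ for some $j\ge1$. Put $h=\mu_{j+1}$ and $N=jh+r_j(\lambda)+1$. The first $h$ columns of $\mu$ contain $jh+r_j(\mu)\ge N$ boxes, so $N\le n$ and $w(\mu)\ge\beta(N,h)$.

Conversely, let $j,h\in\N$ satisfy $N=jh+r_j(\lambda)+1\le n$. Distribute $N$ boxes as evenly as possible over $h$ columns and add $n-N$ columns of length one. The resulting partition $\mu$ satisfies $r_j(\mu)=r_j(\lambda)+1$ and $w(\mu)=\beta(N,h)$.
\end{proof}

\begin{example}
For $n=6$, Theorem~\ref{thm:main} and Proposition~\ref{pro:formula} give the following values.
\[
\begin{array}{c|ccccccccc}
\lambda&51&42&411&33&321&222&3111&2211&21111\\\hline
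s(\lambda)&4&6&8&6&24&24&36&120&720\\
m(\lambda)&1&2&3&2&11&11&17&59&359
\end{array}
\]
\end{example}

For $t$-transitivity, we obtain a closed formula.

\begin{corollary}\label{cor:t-transitive}
Let $1\le t\le n-2$. The smallest support of a non-zero null $(n-t,1^t)$-design has size
\[
s((n-t,1^t))=\beta(n,\,n-t-1).
\]
\end{corollary}

\begin{proof}
A partition of $n$ fails to dominate $(n-t,1^t)$ if and only if it has at most $n-t-1$ columns. Now apply \eqref{eqn:def_s} and Theorem~\ref{thm:main}.
\end{proof}

For $n\ge2t+2$, this number equals $2^{t+1}$, which is the bound obtained from Theorem~\ref{thm:FP} by viewing permutations as subsets of $[n]^2$. For $n<2t+2$, it is strictly larger.

\begin{proof}[Proof of Theorem~\ref{thm:onn}\textup{(a)}]
Let $\mu$ be a partition of $n$ with at most $k$ parts that does not dominate $\lambda$. Then $r_j(\mu)\ge r_j(\lambda)+1\ge(k-j)\lambda_k+1$ for some $j$ with $1\le j<k$. The first $j$ rows of $\mu$ are non-empty, and each box below them contributes a factor of at least $j+1$ to $w(\mu)$. Hence
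\begin{equation}\label{eqn:estimate}
w(\mu)\ge(j+1)!\,2^{(k-j)\lambda_k}\ge(k+1)!\left(\frac{2^{\lambda_k}}{k+1}\right)^{k-j}.
\end{equation}
If $2^{\lambda_k}\ge k+1$, then this is at least $(k+1)!$. Partitions with more than $k$ parts also have weight at least $(k+1)!$. Since $n\ge2k$, the partition $(n-k,1^k)$ exists. It has weight $(k+1)!$ and does not dominate $\lambda$. Thus $s(\lambda)=(k+1)!$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The case of equality}

To classify the extremal null designs, we use a notion that behaves well under restriction.

\begin{definition}
Let $f$ be a function on $\Bij(X,Y)$.
\begin{enumerate}
\item We call $f$ \emph{$(k,B)$-null} if $f[a,b]=0$ for all colourings $a$ and $b$ with values in $[k]$ and $w(a)\le B$.
\item We call $f$ \emph{alternating on} $Z\subseteq X$ if there are a bijection $\pi$ and a number $\gamma\ne0$ such that $f(\pi\rho)=\gamma\sgn(\rho)$ for all $\rho\in\Sym(Z)$ and $f$ is zero outside $\pi\Sym(Z)$.
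\end{enumerate}
\end{definition}

As in Lemma~\ref{lem:construction}, a function that is alternating on a set of size $k+1$ is $(k,B)$-null for every $B$.

\begin{lemma}\label{lem:k-null}
Let $k\ge1$. A non-zero $(k,(k+1)!)$-null function has at least $\frac12(k+1)!$ positive values and at least $\frac12(k+1)!$ negative values.
\end{lemma}

\begin{proof}
Let $f$ be such a function. The constant colouring shows that its values sum to zero, so $p(f)\ge1$. Take $a$ and $b$ from Theorem~\ref{thm:colouring} and renumber the colours so that their type is a partition. This does not increase the weight. If $w(a)<(k+1)!$, then $a$ and $b$ take values in $[k]$ by Lemma~\ref{lem:weight}(b), which contradicts $f[a,b]\ne0$. Hence $2p(f)\ge(k+1)!$, and the same applies to $-f$.
\end{proof}

We abbreviate $(f_{xy})_{zv}$ to $f_{xy,zv}$.

\begin{lemma}\label{lem:restriction}
Let $k\ge2$ and let $f$ be $(k,B)$-null. Let $x\in X$ and $y\in Y$.
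\begin{enumerate}
\item The function $f_{xy}$ is $(k-1,B/k)$-null.
\item If $y\in N_f(x)$ and $|N_f(x)|\le k$, then $f_{xy}$ is $(k,B/k)$-null.
\item For $z\in X\setminus\{x\}$ and $v\in Y\setminus\{y\}$, the function $f_{xy,zv}+f_{xv,zy}$ is $(k-1,B/k^2)$-null.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:extension} with $c=k$. For (b), apply it with a colour $c\le k$ that is not used on $N_f(x)\setminus\{y\}$. For (c), extend colourings with values in $[k-1]$ by giving $x$, $z$, $y$ and $v$ the colour $k$.
\end{proof}

The next proposition should be compared with the equality case in \cite{DKW}, where the total number of terms is prescribed. We make no assumption on the number of negative values.

\begin{proposition}\label{pro:equality}
Let $k\ge2$ and let $f$ be a $(k,\,k\cdot(k+1)!)$-null function with $p(f)=\frac12(k+1)!$. Then $f$ is alternating on a set of size $k+1$.
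\end{proposition}

\begin{proof}
Call $x\in X$ \emph{active} if $|N_f(x)|\ge2$. Active points exist because $p(f)>1$. Let $x$ be active. If $|N_f(x)|\le k$, then Lemmas~\ref{lem:restriction}(b) and~\ref{lem:k-null} give $p(f_{xy})\ge\frac12(k+1)!$ for each $y\in N_f(x)$, contradicting \eqref{eqn:split}. Thus $|N_f(x)|\ge k+1$. By Lemmas~\ref{lem:restriction}(a) and~\ref{lem:k-null}, each term of \eqref{eqn:split} is at least $k!/2$. We conclude that every active point $x$ satisfies
\begin{equation}\label{eqn:active}
|N_f(x)|=k+1\quad\text{and}\quad p(f_{xy})=k!/2\quad\text{for all $y\in N_f(x)$}.
\end{equation}
We proceed by induction on $k$.

Let $k=2$ and write $\pos(f)=\{\pi_1,\pi_2,\pi_3\}$. By \eqref{eqn:active}, the three elements of $N_f(x)$ are $\pi_1(x)$, $\pi_2(x)$ and $\pi_3(x)$ for every active $x$. Choose $\sigma$ with $f(\sigma)<0$. For active $x$, let $i(x)$ be the unique index with $\sigma(x)=\pi_{i(x)}(x)$. All bijections in the support of $f$ agree at the inactive points, and $\sigma\notin\pos(f)$, so $i$ is not constant.

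Let $x$ be active and choose an active point $z$ with a different index, say $i(x)=1$ and $i(z)=2$. Give $x$, $z$, $\sigma(x)$ and $\sigma(z)$ the colour $2$ and all other points the colour $1$. The corresponding sum is zero and contains the term $f(\sigma)$, so it also contains a positive term. Hence
\[
\{\pi_l(x),\pi_l(z)\}=\{\pi_1(x),\pi_2(z)\}
\]
for some $l$. Since $\pi_1$ and $\pi_2$ differ at both $x$ and $z$, we have $l=3$. As $\pi_3(x)\ne\pi_1(x)$, it follows that $\pi_3(z)=\pi_1(x)$. The same argument applies to $z$ and any active point of index $1$, so $x$ is the only such point. Thus $i$ is injective, and the set $Z$ of active points has at most three elements.

The support of $f$ lies in a single coset of $\Sym(Z)$, so $|Z|=3$ by \eqref{eqn:active}. Two elements of this coset that differ by a transposition are the only two with some given image of a point of $Z$. Their values therefore sum to zero by Lemma~\ref{lem:restriction}(a), and $f$ is alternating on $Z$.

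Now let $k\ge3$ and fix an active point $x$. By Lemma~\ref{lem:restriction}(a), equation \eqref{eqn:active} and induction, $f_{xy}$ is alternating on a set $Z_y$ of size $k$ for each $y\in N_f(x)$. In particular, the support of $f$ has size $(k+1)!$.

Let $y\in N_f(x)$ and $z\in Z_y$, and let $v$ be one of the $k$ images of $z$ under the support of $f_{xy}$. By Lemma~\ref{lem:restriction}(c), the function
\[
g=f_{xy,zv}+f_{xv,zy}
\]
is $(k-1,k!)$-null. The first summand has support of size $(k-1)!$, so it is not $(k-1,k!)$-null by Lemma~\ref{lem:k-null}. Hence the second summand is not $(k-1,k!)$-null either. If $v\notin N_f(x)$ or $z\notin Z_v$, then the second summand would be zero or alternating on a set of size $k$, which is impossible. Therefore $v\in N_f(x)$ and $z\in Z_v$. The support of $g$ now has size at most $2(k-1)!<k!$, so $g=0$ by Lemma~\ref{lem:k-null}.

The $k$ choices of $v$ exhaust $N_f(x)\setminus\{y\}$. It follows that $Z_y\subseteq Z_v$ for all $y,v\in N_f(x)$, so all these sets are equal to one set $Z'$. The equations $g=0$ say that
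\[
f(\pi\circ(x\ z))=-f(\pi)
\]
for every $\pi$ in the support of $f$ and every $z\in Z'$. These transpositions generate $\Sym(Z'\cup\{x\})$, which has order $(k+1)!$. Hence $f$ is alternating on $Z'\cup\{x\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onn}\textup{(b)}]
A coset $\pi\Alt(Z)$ with $|Z|=k+1$ equals $\pos(f)$ for a function $f$ that is alternating on $Z$. Since $f$ is a null $\lambda$-design, the coset is not the vertex set of a face by Lemma~\ref{lem:faces}(b).

Conversely, suppose that $S$ has size $\frac12(k+1)!$ and is not the vertex set of a face. By Lemma~\ref{lem:faces}(a), there is a non-zero null $\lambda$-design $f$ with $\pos(f)\subseteq S$. As $s(\lambda)=(k+1)!$, Theorem~\ref{thm:main} gives $\pos(f)=S$. Since $2^{\lambda_k}\ge(k+1)^2$, it follows from \eqref{eqn:estimate} that every partition of $n$ with at most $k$ parts and weight at most $k\cdot(k+1)!$ dominates $\lambda$. By Lemmas~\ref{lem:weight} and~\ref{lem:young}, the function $f$ is therefore $(k,\,k\cdot(k+1)!)$-null. Proposition~\ref{pro:equality} shows that $S$ has the stated form.
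\end{proof}

\section{The hyperoctahedral group}\label{sec:B}

The method also applies to the symmetry group $B_n=C_2\wr S_n$ of the $n$-dimensional cube. We view $B_n$ as the group of permutations $\pi$ of $\{\pm1,\dots,\pm n\}$ with $\pi(-x)=-\pi(x)$. A \emph{signed colouring} is a map $a$ from this set to $\Z$ with $a(-x)=-a(x)$. It has \emph{type} $(\sigma,k)$ if $k$ points of $[n]$ have colour $0$ and $\sigma_i$ points of $[n]$ have colour $\pm i$ for each $i\ge1$.

For a partition $\sigma$ of $n-k$, the signed colourings of type $(\sigma,k)$ form a single orbit with stabiliser $S_\sigma\times B_k$. They correspond to flags of faces of the cube whose smallest face has dimension $k$. We define $f[a,b]$ as before and call $f:B_n\to\R$ a \emph{null $(\sigma,k)$-design} if it annihilates the permutation module $M^{(\sigma,k)}$ on this orbit. In place of Young's rule, we use a result of Klawuhn and Schmidt. Here $\sigma\cup(k)$ is the partition with the parts of $\sigma$ and one further part $k$.

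\begin{theorem}[{\cite[Theorems~4.9 and~5.10]{KlaSch}}]\label{thm:KS}
Let $\sigma$ and $\tau$ be partitions of $n-k$ and $n-\ell$. If $k\le\ell$ and $\sigma\cup(k)\unlhd\tau\cup(\ell)$, then every irreducible constituent of $M^{(\tau,\ell)}$ is a constituent of $M^{(\sigma,k)}$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $\sigma$ be a non-empty partition of $n-k$ with $\sigma_1\le k$. Let $s$ be the minimum of $2^{|\tau|}w(\tau)$ over all partitions $\tau$ such that $|\tau|\le n$ and $r_j(\tau)>r_j(\sigma)$ for some $j\ge0$. Then the least number of positive values of a non-zero null $(\sigma,k)$-design is $s/2$. The convex hull of the matrices of $B_n$ on $M^{(\sigma,k)}$ is $m$-neighbourly if and only if $m<s/2$.
\end{theorem}

\begin{proof}
Define the weight of a signed colouring $a$ to be $\prod_{x\in[n]}\max(1,2|a(x)|)$. For type $(\tau,\ell)$, this equals $2^{|\tau|}w(\tau)$. We first check that Theorem~\ref{thm:colouring} holds for signed bijections with this weight.

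The set $N_f(x)$ now consists of signed points, and $f_{xy}$ is a function on the signed bijections that remain after removing $\pm x$ and $\pm y$. Extend signed colourings $a'$ and $b'$ by $a(\pm x)=b(\pm y)=\pm c$. As in Lemma~\ref{lem:extension}, we have $f[a,b]=f_{xy}[a',b']$ provided that $b(y')\ne c$ for all $y'\in N_f(x)\setminus\{y\}$. Each such $y'$ excludes one value of $c$, namely $0$ if $y'=-y$ and $b'(y')$ otherwise.

If the values of some $f_{xy}$ have a non-zero sum, then we take $a'=b'=0$ and $c=1$, which gives weight $2$. Otherwise, we put $d=|N_f(x)|$, choose $y\in N_f(x)$ with $1\le p(f_{xy})\le p(f)/d$ and apply induction to $f_{xy}$. One of the first $d$ terms of the sequence $0,1,-1,2,-2,\dots$ is an admissible value of $c$, and it satisfies $\max(1,2|c|)\le d$. In both cases, we obtain $f[a,b]\ne0$ with $a$ of weight at most $2p(f)$.

Apply this to a non-zero null $(\sigma,k)$-design $f$. After renumbering the non-zero colours, $a$ has type $(\tau,\ell)$ for a partition $\tau$ with $2^{|\tau|}w(\tau)\le2p(f)$. Suppose that $r_j(\tau)\le r_j(\sigma)$ for all $j\ge0$. The case $j=0$ gives $k\le\ell$, and since $\sigma_1\le k$, we have
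\[
\sigma\cup(k)=(k,\sigma_1,\sigma_2,\dots)\unlhd(\ell,\tau_1,\tau_2,\dots)\unlhd\tau\cup(\ell).
\]
By Theorem~\ref{thm:KS}, $f$ then annihilates $M^{(\tau,\ell)}$, contradicting $f[a,b]\ne0$. Hence $s\le2p(f)$.

For the converse, let $\tau$ attain the minimum. Choose disjoint subsets of $[n]$ of sizes $\tau'_1,\tau'_2,\dots$ and let $K$ be the product of the hyperoctahedral groups on these subsets, so that $|K|=s$. Let $a$ have type $(\sigma,k)$. If no reflection in $K$ fixed $a$, then $|a|$ would be non-zero and injective on each of the subsets. This would give $r_j(\sigma)\ge r_j(\tau)$ for all $j\ge0$. Thus some reflection in $K$ fixes $a$. As in Lemma~\ref{lem:construction}, the function that equals the determinant on $K$ and is zero elsewhere is a null $(\sigma,k)$-design with $s/2$ positive values.

Finally, $B_n$ acts faithfully on $M^{(\sigma,k)}$, so the proof of Lemma~\ref{lem:faces} applies and gives the statement about neighbourliness.
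\end{proof}

\begin{example}
The action of $B_n$ on the faces of codimension $t\le n/2$ of the cube has type $((t),n-t)$. The cases $j=0$ and $j=1$ give $s=\min(2^{t+1},8)$. For $2\le t\le n/2$, the associated polytope is therefore $3$-neighbourly but not $4$-neighbourly.
\end{example}

\section{Applications to transitive sets and rankings}\label{sec:applications}

In this section, $\lambda$ is a partition of $n$ other than $(n)$ and $(1^n)$. Our first application says that $\lambda$-transitive sets cannot be close to each other.

\begin{corollary}
If $Y_1$ and $Y_2$ are distinct $\lambda$-transitive subsets of $S_n$ of the same size, then $|Y_1\setminus Y_2|\ge s(\lambda)/2$. In particular, if they are $t$-transitive with $1\le t\le n-2$, then $|Y_1\setminus Y_2|\ge\frac12\beta(n,n-t-1)$.
\end{corollary}

\begin{proof}
The difference of the two characteristic functions is a non-zero null $\lambda$-design. Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:t-transitive}.
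\end{proof}

A probability distribution $g$ on $S_n$ describes a population of rankings, and the matrix $\sum_\pi g(\pi)M_\lambda(\pi)$ records its \emph{$\lambda$-marginals}. Jagabathula and Shah \cite{JagSha} studied the recovery of a distribution with small support from these marginals. We obtain the exact threshold up to which the marginals single out the distribution in every case.

\begin{corollary}
A probability distribution on $S_n$ whose support has fewer than $s(\lambda)/2$ elements is the only probability distribution with its $\lambda$-marginals. This fails for some distribution whose support has $s(\lambda)/2$ elements.
\end{corollary}

\begin{proof}
If $g$ and $h$ have the same $\lambda$-marginals, then $g-h$ is a null $\lambda$-design and $\pos(g-h)$ is contained in the support of $g$. The first claim follows from Theorem~\ref{thm:main}. For the second, take a group $K$ of order $s(\lambda)$ as in Lemma~\ref{lem:construction} and compare the uniform distributions on its even and on its odd elements.
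\end{proof}

\section*{Open Problems}

The following questions are not answered by our results.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Classify the null $\lambda$-designs with $s(\lambda)/2$ positive values for all $\lambda$. They need not come from Young subgroups. If $g_1,\dots,g_{t+1}$ are non-identity permutations with disjoint supports, then $\prod_i(1-g_i)$ is an extremal null $(n-t,1^t)$-design.
\item Extend Theorem~\ref{thm:B} to the types with $\sigma_1>k$, and to the groups $G\wr S_n$ for other finite abelian groups $G$.
\item Determine the neighbourliness of the polytope that arises from the action of $S_n$ on unordered set partitions with blocks of equal size.
\end{enumerate}

\end{document}
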